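# Holographic complexity after a local quench beyond the probe limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the volume complexity of a two-dimensional holographic CFT after a local operator quench, keeping the full backreaction of the falling particle and maximizing over bulk slices. For every operator weight $0<h<c/24$ we prove that the complexity grows at late times as $\frac{2c}{3}\log^2t$, and we find the coefficient of the single logarithm exactly. The error bound is uniform as $h/c\to0$, so the linear growth of the probe approximation fails for $t\gg c/E$, where $E$ is the injected energy. At late times the complexity is a universal quadratic function of the half-line entanglement entropy. We also obtain the early-time growth to all orders in $h/c$.

## 1 Introduction

The "complexity equals volume" (CV) conjecture relates the complexity of a holographic state to the volume of a maximal bulk slice [4]. The local operator quench is a natural test of it. Its dual, a particle falling in $AdS_3$, is known exactly [5], and so is its entanglement entropy [6]. However, the state is neither static nor homogeneous, so the maximal slice is governed by a nonlinear partial differential equation.

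Ageev [1], reporting work with Aref'eva, Bagrov and Katsnelson [2], replaced the maximal slice by a slice of constant coordinate time. They found $\Delta\mathcal C\approx16\pi h(1+t^2/2\alpha^2)$ for small $h/c$ and small $t$, and treated later times numerically. The same approximation was used at finite temperature [3]. Maximal slices have been computed perturbatively for small conformal transformations of the vacuum [7]. The momentum/complexity correspondence [8] gives an exact identity for the growth rate, but evaluating it requires the maximal slice. Recent work on local quenches adds momentum and spin and studies spread complexity, which is a different quantity [9]. To our knowledge, the late-time volume of the maximal slice has not been determined.

We show that, with $a=\sqrt{1-24h/c}$ and $t\to\infty$,

$$\Delta\mathcal C=\frac{2c}{3}\left[\log\Big(\frac{2t}{\alpha}\,\frac{\sin\pi a}{a}\Big)+\log(1+\sqrt2)-\sqrt2\right]^2+O(c).$$

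We do not solve for the maximal slice. We bound its volume from both sides using an explicit trial surface.

Several ingredients are known. Burnett and Rendall bounded the volume of one slice by following the normal geodesics of another [10]. The Gauss–Bonnet theorem was applied to renormalized areas and to complexity in [11]. The null cusp surface, and double logarithms arising from large flat regions, are familiar from Wilson loops [12]. Our trial surface is built around the known $\log\coth$ solution of the sinh-Gordon equation (see e.g. [13]).

Section 2 states the results, proves the volume bound and applies it at early and late times. Section 3 is a summary.

## 2 Volume complexity of the backreacted local quench

### 2.1 The quench geometry and the results

We set the $AdS$ radius to one, so $c=3/2G$. An operator of weight $h<c/24$, smeared over a length $\alpha$, injects energy $E=2h/\alpha$. The dual geometry is the conical defect [2,5]

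$$ds^2=-(R^2+a^2)d\tau^2+\frac{dR^2}{R^2+a^2}+R^2d\phi^2,\qquad a^2=1-\frac{24h}{c},$$

and the CFT coordinates are $t\pm x=\alpha\tan\frac{\tau\pm\phi}{2}$. Put $t=\alpha\sinh\omega\ge0$. The boundary slice at time $t$ is $\sin\tau-\sinh\omega\cos\tau=\sinh\omega\cos\phi$. After constant shifts of $\tau$ and $\phi$ it becomes

$$\sin\tau=v\sin\phi,\qquad v=\tanh\omega. \tag{1}$$

A *slice* is a continuous, piecewise $C^1$, spacelike graph $\tau=f(R,\phi)$ over $R\le R_m$ that ends on the curve (1) at $R=R_m$. Let $\mathcal V$ be the supremum of the volumes of slices, and let $\mathcal L$ be the length of the anchoring curve. In the vacuum $\mathcal V-\mathcal L\to-2\pi$. With the normalization $\mathcal C=\mathcal V/G$ of [1], the complexity of the excitation is therefore

$$\Delta\mathcal C=\frac{2c}{3}\lim_{R_m\to\infty}(\mathcal V-\mathcal L+2\pi). \tag{2}$$

Subtracting $\mathcal L$ is the standard renormalization, which is independent of the shape of the cutoff [14]. All estimates below hold for both the upper and the lower limit in (2). We assume neither existence nor regularity of a maximizing slice.

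**Theorem 1 (early times).** For fixed $0<h<c/24$,

$$\Delta\mathcal C=\frac{4\pi c}{3}(1-a)+8\pi h\,\frac{t^2}{\alpha^2}+O(t^4/\alpha^4).$$

**Theorem 2 (late times).** Define

$$\mu=\frac{\sin\pi a}{a},\qquad \Lambda=\mu e^{\omega}=\mu\,\frac{t+\sqrt{t^2+\alpha^2}}{\alpha},\qquad b=\log(1+\sqrt2)-\sqrt2 .$$

For each $a_0\in(0,1)$ there is a constant $C$ such that, whenever $a_0\le a<1$ and $\Lambda\ge1$,

$$\Big|\Delta\mathcal C-\frac{2c}{3}(\log\Lambda+b)^2\Big|\le C\,c. \tag{3}$$

### 2.2 A two-sided bound on the maximal volume

The curve (1) is symmetric under reflection in $\phi=\pm\pi/2$. In the coordinates $T=a\tau$, $\Phi=a\phi$, $R=a\sinh\rho$, each half of the spacetime is the wedge $W=\{|\Phi|\le\pi a/2\}$ of smooth $AdS_3$. Its two walls are totally geodesic and meet on the particle worldline. We realize $AdS_3$ as the quadric $\langle\mathbf p,\mathbf p\rangle=-1$ in $\mathbb R^{2,2}$.

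A *trial surface* $\Sigma\subset W$ is a spacelike graph over the whole spatial sector with two properties:

- Away from its apex on the worldline it is smooth up to the conformal boundary, which it meets orthogonally along (1).
- At the apex it is $C^1$ and tangent to the bisector $\{T=\text{const},\ \Phi=0\}$. Its extrinsic curvature is $K=O(r^{p-1})$ for some $p>0$, where $r$ is the distance to the apex.

Write the principal curvatures as $H\pm\lambda$, and let $A\in(0,\pi)$ be the angle of $\Sigma$ at the apex. Let $\gamma$ be the two edges of $\Sigma$ on the walls. Along $\gamma$, the outward unit normal of the wall is

$$\mathbf m=\cosh\psi\,\boldsymbol\nu+\sinh\psi\,\mathbf n ,$$

where $\mathbf n$ is the unit normal of $\Sigma$ and $\boldsymbol\nu$ is its outward conormal. Thus $\psi=0$ where $\Sigma$ is orthogonal to the wall.

**Lemma 1.** For every trial surface,

$$\Big|\frac{3\Delta\mathcal C}{2c}-2(\pi-A)-2\int_\Sigma\lambda^2dS\Big|\le2\int_\Sigma H^2dS+4\int_\gamma(1+|K|)\,|\psi|\,dl. \tag{4}$$

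*Proof.* Truncate $\Sigma$ at $R_m$. By orthogonality, its height there differs from (1) by $O(R_m^{-2})$, together with its $\phi$-derivatives. Subtract this difference, multiplied by a fixed cutoff function equal to one near infinity. Then $\Sigma$ ends exactly on (1), and none of the limits below changes.

*Volume of $\Sigma$.* Let $\mathbf e$ be the unit tangent of $\gamma$, and put $\mathbf n_\epsilon=\cosh\epsilon\,\mathbf n+\sinh\epsilon\,\boldsymbol\nu$. Since the wall is totally geodesic, the curvature vector of $\gamma$ is

$$\gamma''-\gamma=K(\mathbf e,\mathbf e)\,\mathbf n_\psi/\cosh\psi. \tag{5}$$

Its geodesic curvature in $\Sigma$ therefore satisfies $|k_g|\le|K||\psi|$.

The Gaussian curvature of $\Sigma$ is $-1+\lambda^2-H^2$. The outer arc has geodesic curvature $1+O(R_m^{-2})$, and the two outer angles tend to $\pi/2$. Gauss–Bonnet gives

$$\mathrm{Vol}\,\Sigma-\frac{\mathcal L}{2}=-A+\int_\Sigma(\lambda^2-H^2)dS+\int_\gamma k_g\,dl+o(1). \tag{6}$$

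The union of $\Sigma$ and its mirror image is a slice, so $\mathcal V\ge2\,\mathrm{Vol}\,\Sigma$. This proves the lower bound in (4).

*Upper bound.* Let $B\subset W$ be half of any slice. We will show that

$$\mathrm{Vol}\,B\le\int_\Sigma(1+H^2)dS+\int_\gamma(1+|K|)|\psi|\,dl. \tag{7}$$

Together with (6), this proves the upper bound in (4).

The space $AdS_3$ is conformal to the product of the $T$-axis and a hemisphere. If $d$ is the spherical distance between the base points of $\mathbf p$ and $\mathbf p'$, then

$$\langle\mathbf p,\mathbf p'\rangle=-1+\cosh\rho\cosh\rho'\,[\cos d-\cos(T-T')].$$

The truncated sector is convex in the hemisphere, so the height function of $B$ is 1-Lipschitz. Hence $\langle\mathbf p,\mathbf p'\rangle\le-1$ for $\mathbf p,\mathbf p'\in B$. In particular, a timelike geodesic meets $B$ at most once.

Take $\mathbf p\in B$ off the worldline and off the outer arc. Let $\mathbf x\in\Sigma$ maximize $\langle\mathbf p,\mathbf x\rangle$. If $\mathbf p\in\Sigma$ we take $\mathbf x=\mathbf p$. Otherwise the point of $\Sigma$ over the same base point has $0<|T-T'|<\pi$, so the maximum exceeds $-1$. Thus $\mathbf x$ is not on the outer arc, which belongs to $B$. Nor is it the apex, because there the derivative of $\langle\mathbf p,\cdot\rangle$ along the bisector is $\sinh\rho_{\mathbf p}\cos\Phi_{\mathbf p}>0$. Two cases remain.

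1. *$\mathbf x$ is an interior point.* Then $\mathbf p=\cos\sigma\,\mathbf x+\sin\sigma\,\mathbf n$. The second-derivative test gives $\cos\sigma+\sin\sigma\,K\ge0$. The Jacobian of the normal geodesics, taken orthogonally to their direction, is
$$\det(\cos\sigma+\sin\sigma\,K)\le(\cos\sigma+H\sin\sigma)^2\le1+H^2 .$$

2. *$\mathbf x\in\gamma$.* Then $\langle\mathbf p,\mathbf e\rangle=0$ and $\langle\mathbf p,\boldsymbol\nu\rangle\ge0$, while $\mathbf p\in W$ gives $\langle\mathbf p,\mathbf m\rangle\le0$. These conditions force $\mathbf p=\cos\sigma\,\mathbf x+\sin\sigma\,\mathbf n_\epsilon$ with $\epsilon$ between $0$ and $\psi$. By (5), the orthogonal Jacobian in the parameters $(l,\epsilon)$ is
$$|\sin\sigma|\,\Big|\cos\sigma+\sin\sigma\,K(\mathbf e,\mathbf e)\frac{\cosh(\psi-\epsilon)}{\cosh\psi}\Big|\le1+|K| .$$

In both cases the geodesics cross $B$ transversally. On the smooth part of $B$, the intersection point is therefore a $C^1$ function of the two parameters. The area element of $B$ is at most the orthogonal Jacobian, since displacement along a timelike geodesic contributes negatively to the induced metric. The two families cover $B$ up to a set of measure zero, so the area formula gives (7). ∎

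### 2.3 Early times

Let $k=1/a$ and $r=\tanh(\rho/2)$. For small $v$, the graph

$$\tau=r^k\Big(1+\frac{k}{\cosh\rho}\Big)\arcsin(v\sin\phi)$$

is a trial surface with $\psi=0$ and $A=\pi a$. To first order in $v$, its normal displacement from the hyperbolic plane $T=0$ is

$$n_1=av\,r^k(k+\cosh\rho)\sin k\Phi ,$$

and $K=(\nabla\nabla-g)n_1+O(v^3)$. Here $g=4(dr^2+r^2d\Phi^2)/(1-r^2)^2$. Direct differentiation gives $\nabla^2n_1=2n_1$ and

$$H=O(v^3),\qquad \lambda=\tfrac14v(k^2-1)\,r^{k-2}(1-r^2)^2+O(v^3).$$

The remainders are bounded by a constant times $v^3r^{k-2}(1-r)$, which is square integrable. Since $\int_0^1r^{2k-3}(1-r^2)^2dr=1/[k(k^2-1)]$, we obtain

$$2\int_\Sigma\lambda^2dS=\frac\pi2(1-a^2)v^2+O(v^4).$$

Lemma 1 now proves Theorem 1. ∎

For $h\ll c$ this reproduces the expansion of [1]. It also shows that the $t^2$ coefficient found there receives no corrections in $h/c$.

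### 2.4 A trial surface for late times

From now on $a_0\le a<1$ and $\Lambda\ge1$. All constants implied by $O(\cdot)$ and $\asymp$ depend only on $a_0$.

**Coordinates.** Use Poincaré coordinates $ds^2=(dz^2+d\xi_+d\xi_-)/z^2$ in which

$$\tan\Phi=\frac{\xi_++\xi_-}{1-z^2-\xi_+\xi_-},\qquad \xi_\pm\big|_{z=0}=\tan\frac{\Phi\pm T}{2}.$$

Define $(\zeta,q,u)$, with $X=\tanh q$, by

$$z=\frac{\zeta\sin(\pi a/2)}{\cosh q},\qquad \xi_+=X\tan\frac{\pi a}{2},\qquad \xi_-=\frac{\sin\pi a}{2}\,(u+\zeta^2X).$$

Then

$$ds^2=\frac{d\zeta^2+dq\,du}{\zeta^2}+dq^2. \tag{8}$$

The bisector $T=\Phi=0$ lies on $q=u=0$. The map $(q,u)\to(-q,-u)$ preserves $W$ and the curve (1), so we work with $q\ge0$. With $\kappa=\cos\pi a$, the wall $\Phi=\pi a/2$ is $F=2$, where

$$F=e^{2q}(\zeta^2+u)-\kappa(\zeta^2-u),\qquad \langle\mathbf m,\mathbf p\rangle=\frac{e^{-q}(F-2)}{4\zeta}. \tag{9}$$

**The boundary curve.** In terms of $\theta_\pm=(\phi\pm\tau)/2$, equation (1) reads $\tan\theta_-=e^{-2\omega}\tan\theta_+$. The curve reaches the wall at $\tan\theta_+=e^\omega$, and we call the corresponding value $q=q_*$. Along the curve,

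$$X=\frac{\tan a\theta_+}{\tan(\pi a/2)},\qquad u=\frac{2\tan a\theta_-}{\sin\pi a}\equiv2Xe^{2\beta(q)}.$$

This defines a smooth even function $\beta$.

**Lemma 2.** We have $e^{2q_*}=\Lambda+O(1)$. For $0\le q\le q_*$ we have $\beta'\ge0$ and

$$\beta=q-\log\Lambda+O(e^{-2q}),\qquad \beta'=1+O(e^{-2q}),\qquad X\beta''=O(e^{-2q}).$$

*Proof.* The function

$$\frac{d\log\tan a\theta}{d\log\tan\theta}=\frac{a\sin2\theta}{\sin2a\theta}$$

decreases on $(0,\pi/2)$, because $x\cot x$ decreases on $(0,\pi)$. Since $\theta_-\le\theta_+$ and $d\log\tan\theta_-=d\log\tan\theta_+$, it follows that $\beta'\ge0$.

Put $\delta=\pi/2-\theta_+$, $\eta=\mu\tan\theta_+$ and $\chi=\sin a\delta/(a\sin\delta)\ge1$. Then $e^{2q}=\sin a(\pi-\delta)/\sin a\delta$, which gives

$$\delta=O(e^{-2q}),\qquad \eta'=2e^{2q}\chi^2,\qquad \delta'=-\eta'\sin^2\delta/\mu .$$

Also $\chi-1=O(\delta^2)$, $\partial_\delta\chi=O((1-a)\delta)$ and $1-a=O(\mu)$. Hence $\chi-1$ and $d\chi/dq$ are both $O(e^{-4q})$. Since $\eta(0)=0$,

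$$\eta=e^{2q}+O(1),\qquad \eta'=2e^{2q}+O(e^{-2q}),\qquad \eta''=4e^{2q}+O(e^{-2q}). \tag{10}$$

The claim about $q_*$ follows from $\eta(q_*)=\Lambda$.

Next,

$$2\beta=-2\log\Lambda+\log\frac\eta X+\log\frac{\tan a\theta_-}{a\tan\theta_-}.$$

The last term is a smooth function of $\tan\theta_-=e^{-\omega}\eta/\Lambda\in[0,1]$ that vanishes at zero. By (10), this term and its first two $q$-derivatives are $O(e^{-\omega})$, and $e^{-\omega}=\mu/\Lambda=O(e^{-2q})$.

For $q\ge1$, the required estimates on $\log(\eta/X)$ follow directly from (10). For $q\le1$, the ratio $\eta/q=\int_0^1\eta'(xq)dx$ is bounded above and below and has a bounded derivative. Moreover $q(\eta/q)''=\eta''-2(\eta/q)'$ is bounded. This covers the remaining range. ∎

**The surface.** For $s>0$ define

$$P=\frac{1}{\sqrt2}\coth\frac{s}{\sqrt2},\qquad Z=\frac{e^s}{1+P},\qquad \Gamma=Z^2(2P^2-1),\qquad Q=P^2+P+\tfrac12 .$$

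From $P_s=\frac12-P^2$ we get $Z_s=ZQ/(1+P)$ and $Z\Gamma_Z=\Gamma/Q$. Thus $\Gamma$ is a smooth function of $Z\in[0,\infty)$, with

$$\Gamma(0)=2,\qquad 0\le\frac{\Gamma_Z}{2Z}=\frac{P^2-\frac12}{Q}<1\quad(Z>0),\qquad Y\equiv2\Gamma-Z\Gamma_Z>0. \tag{11}$$

We take $\Sigma$ to be the part inside $W$ of the graph

$$u=U(\zeta,q)=X\,e^{2\beta}\,\Gamma(Z),\qquad Z=\zeta e^{-\beta},\qquad |q|\le q_*. \tag{12}$$

By (8), its induced metric has determinant $D/\zeta^4$, where $D=U_q+\zeta^2-U_\zeta^2/4=e^{2\beta}\hat D$ and

$$\hat D=(1-X^2)\Gamma+X\beta'Y+Z^2-\tfrac14X^2\Gamma_Z^2 . \tag{13}$$

By (11) and $\beta'\ge0$ this is positive, so $\Sigma$ is spacelike. It meets the conformal boundary along (1), and does so orthogonally because $\Gamma_Z(0)=0$. It also contains the bisector.

On $\Sigma$, the function (9) becomes

$$F=e^{2\beta}\big[Z^2(e^{2q}-\kappa)+X\Gamma(e^{2q}+\kappa)\big]. \tag{14}$$

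This increases in both $Z$ and $q$. Hence $\Sigma$ is a region $0<s\le s_*(|q|)$, $|q|\le q_*$. Together with its points at infinity it is a compact disc, transverse to $\partial_T$, whose boundary lies over the boundary of the sector. Its projection to the sector is a covering, and therefore one-to-one. So $\Sigma$ is a trial surface.

### 2.5 Late times

**Lemma 3.** On $\Sigma$ we have $|K|=O(1)$ and, for $q\ge0$,

$$H^2dS=O(e^{-2q-\sqrt2s})\,ds\,dq,\qquad \lambda^2dS=\Big[\tanh^2\frac{s}{\sqrt2}+O(e^{-2q-\sqrt2s})\Big]ds\,dq .$$

*Proof.* The metric (8) is invariant under shifts of $q$ and under $(\zeta,u)\to(\ell\zeta,\ell^2u)$. The first two derivatives of (12) show that $H$, $\lambda^2$ and $dS/(ds\,dq)$ depend only on $s$ and on

$$j=(X,\ \beta',\ X\beta'').$$

By Lemma 2, $j$ lies in a fixed compact convex set

$$J=\{0\le j_1\le1,\quad j_2\ge0,\quad |j_2-1|+|j_3|\le C_1(1-j_1)\},$$

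and $|j-j_0|=O(e^{-2q})$, where $j_0=(1,1,0)$. By (11) and (13), $\hat D\asymp1+Z^2$ throughout $J$.

*Small $s$.* The rescaled metric $\zeta^2ds^2$ is smooth at $\zeta=0$. In terms of its shape operator $\bar K$ and unit normal $\bar n$, we have $K=\zeta\bar K-\bar n(\zeta)$. Here $\bar n(\zeta)$ is proportional to $U_\zeta$, which vanishes at $Z=0$. So $K/Z$ is smooth on $\{0\le s\le1\}\times J$. Since $dS=\sqrt{\hat D}\,Z^{-2}Z_s\,ds\,dq$, both densities in the lemma are smooth there.

*Large $s$.* Put $\varrho=\log\zeta$ and $w=u/\zeta^2$. The metric becomes $d\varrho^2+dq^2+dq\,dw+2w\,dq\,d\varrho$, and the surface is $w=X(2P^2-1)$. For $s\ge1$, the function $w(\varrho,q)$ and its first two derivatives are smooth functions of $(e^{-\sqrt2s},j)$ that vanish at $e^{-\sqrt2s}=0$. Both densities are therefore smooth in these variables, and independent of $j$ at $e^{-\sqrt2s}=0$.

It follows that $K$ is bounded. It also follows that, for all $s$, each density differs from its value at $j_0$ by $O(e^{-\sqrt2s}|j-j_0|)$.

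*The value at $j_0$.* This value is realized by the surface $\zeta=e^qZ$, $u=e^{2q}\Gamma$. With $y=2q+\log(ZP)$, its induced metric is $P^2(ds^2+dy^2)$. The embedding coordinates of $AdS_3$ are linear combinations of $e^{\pm q}/\zeta$ and $e^{\pm q}(u\pm\zeta^2)/\zeta$. On this surface these four functions equal

$$e^{-s}(1+P),\qquad Pe^{-y},\qquad 2Pe^{y},\qquad 2e^s(P-1).$$

Since $P_{ss}=2P^3-P$, each satisfies $(\partial_s^2+\partial_y^2)f=2P^2f$. Hence $H=0$. The Gaussian curvature is $-P^{-2}(\log P)_{ss}=-1+1/(4P^4)$, so $\lambda^2=1/(4P^4)$. Finally $dS=2P^2ds\,dq$, which gives $\lambda^2dS=\tanh^2(s/\sqrt2)\,ds\,dq$. ∎

**Lemma 4.** We have $\int_\gamma|\psi|\,dl=O(1)$, and on the wall

$$\log(ZP)=\log\Lambda-2q+O(e^{-2q}). \tag{15}$$

*Proof.* If $Z$ and $q$ are both small, (14) and Lemma 2 give $F=O(Z^2+q)$. So there is a constant $\varepsilon>0$ with $\max(Z,q)\ge\varepsilon$ on the wall. Also $e^{2q}-\kappa\asymp e^{2q}$, because $a\ge a_0$. On the wall, (11) and (14) then give

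$$2=F\asymp e^{2\beta+2q}(1+Z^2),\qquad \partial_qF\asymp1,\qquad \partial_ZF\asymp e^{2\beta+2q}Z. \tag{16}$$

Since $Z^2+\Gamma=2Z^2P^2$, we have $F=2e^{2\beta+2q}Z^2P^2(1+O(e^{-2q}))$. By (16) the last factor is bounded below. Taking logarithms and using Lemma 2 proves (15).

By (16), along $\gamma$ we have $-dq/dZ\asymp Z/(1+Z^2)$. Inserting this in the induced metric gives $dl=O(|dZ|/Z)$.

The unit normal of the graph is

$$\mathbf n=\pm\frac{\zeta}{\sqrt D}\Big(\partial_q-\tfrac12U_\zeta\partial_\zeta-(2\zeta^2+U_q)\partial_u\Big).$$

Applying it to $\langle\mathbf m,\mathbf p\rangle$ in (9) gives

$$|\sinh\psi|=\frac{e^{\beta+q}|N|}{4\sqrt{\hat D}},$$

where

$$N=X(1-\beta')Y-(1-X^2)\Gamma+\kappa e^{-2q}\big[XZ\Gamma_Z-2Z^2-(1-X^2)\Gamma-X\beta'Y\big].$$

Lemma 2 and (11) give $N=O(e^{-2q}(1+Z^2))$. With (16) this yields $\psi=O(e^{-2q})$. On the part of $\gamma$ with $Z\ge\varepsilon$ we have $dl=O(|dq|)$, so this part contributes $O(1)$.

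On the part with $Z<\varepsilon$ we have $q\ge\varepsilon$, so $\beta''$ is bounded and $N$ is uniformly Lipschitz in $(Z,q)$. At $(0,q_*)$ we have $N=0$, because the curve (1) meets the wall orthogonally. Since $q_*-q=O(Z)$, it follows that $\psi=O(Z)$. This part also contributes $O(1)$. ∎

**Proof of Theorem 2.** By Lemmas 3 and 4, the right side of (4) is $O(1)$. Since $0<A<\pi$, Lemmas 1 and 3 give

$$\frac{3\Delta\mathcal C}{2c}=4\int_0^{q_*}dq\int_0^{s_*(q)}\tanh^2\frac{s}{\sqrt2}\,ds+O(1).$$

The inner integral equals $s_*-1/P(s_*)$. We also have $\log(ZP)=s-\log(1+1/P)$ and $1/P=\sqrt2+O(e^{-\sqrt2s})$. By (15), the inner integral is therefore

$$\log\Lambda+b-2q+O\big(e^{-2q}+e^{-\sqrt2s_*}\big),\qquad s_*\ge\log\Lambda-2q-O(1).$$

Lemma 2 gives $2q_*=\log\Lambda+O(1)$, so the error terms integrate to $O(1)$. Hence

$$\frac{3\Delta\mathcal C}{2c}=(\log\Lambda+b)^2-(\log\Lambda+b-2q_*)^2+O(1)=(\log\Lambda+b)^2+O(1),$$

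which is (3). ∎

Geometrically, most of the excess volume lies in a region of linear size of order $\log\Lambda$. There the trial surface is close to $u=0$, the intrinsically flat null cusp surface with $\lambda=1$. The area of this region produces the double logarithm.

### 2.6 Comparison with the probe limit and with entanglement

At first order in $h/c$ the constant time slice is sufficient, because the volume is stationary. The Hamiltonian constraint adds $8\pi G\,T_{nn}$ to the Gaussian curvature of the slice. A particle of mass $2h$ has energy $2h\cosh\omega$ in the frame of the slice, so Gauss–Bonnet gives

$$\Delta\mathcal C_{\rm probe}=16\pi h\sqrt{1+t^2/\alpha^2}.$$

This is the linear late-time growth expected from the momentum/complexity correspondence [8]. We use it only for comparison.

For $h\ll c$ and $t\gg\alpha$ we have $\Lambda\simeq12\pi Et/c$, so $\Delta\mathcal C_{\rm probe}\simeq\frac{2c}{3}\Lambda$. Theorem 2 gives $\frac{2c}{3}\log^2\Lambda$ instead, uniformly in $h/c$. The probe result therefore fails for $Et\gg c$, however light the operator is.

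For $t\ge\alpha$ and $\Lambda\ge1$, equation (3) also gives

$$\Delta\mathcal C(2t)-\Delta\mathcal C(t)=\frac{4c}{3}\log2\,\log\Lambda+O(c).$$

The mean growth rate thus decays as $c\,t^{-1}\log t$.

Finally, we compare with the entanglement entropy. For an interval with null separations $\Delta_\pm$ on the cylinder, the excess entropy is [5,6]

$$\Delta S=\frac c6\sum_\pm\log\frac{\sin(a\Delta_\pm/2)}{a\sin(\Delta_\pm/2)}$$

in the dominant channel. For the half-line $x>0$ the two channels agree, and $\Delta_\pm=\pi\pm2\arctan(t/\alpha)$. This gives $e^{6\Delta S/c}=\Lambda/2+O(1)$. Substituting in (3), for large $\Lambda$,

$$\Delta\mathcal C=\frac{24}{c}\,\Delta S^2+8\Big[\log(2+2\sqrt2)-\sqrt2\Big]\Delta S+O(c). \tag{17}$$

Neither coefficient depends on $h$ or $\alpha$. The dependence of $\Delta\mathcal C$ on $\Delta S$ was studied numerically in [1,2] within the constant time approximation. Equation (17) is its late-time form for the maximal slice.

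## 3 Summary

We have determined the early- and late-time CV complexity of the total system after a local quench, with full backreaction, for all $0<h<c/24$.

- The initial growth is $8\pi h\,t^2/\alpha^2$, exactly in $h/c$.
- The late-time complexity is $\frac{2c}{3}(\log\Lambda+b)^2$ up to a bounded remainder. The leading coefficient depends only on the central charge.
- The linear growth of the probe approximation does not survive at times $t\gg c/E$.
- The late-time complexity is the universal quadratic function (17) of the half-line entanglement entropy.

We have not computed the bounded remainder. We have also not treated $h\ge c/24$, where a model of the black hole interior is needed. It would be interesting to extend the two-sided bound to subregions and to finite temperature.
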